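\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\gf}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dist}{\mathscr{D}}
\newcommand{\Int}{\mathscr{N}^{\mathrm{Int}}}
\newcommand{\LocInt}{\mathscr{N}^{\mathrm{LocInt}}}
\newcommand{\Thy}{\mathbf{NCEffThy}}
\newcommand{\cotimes}{\mathbin{\hat{\otimes}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Ren}{\mathrm{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Noncommutative effective field theories and local interactions]{Noncommutative effective field theories and local interactions: a short proof}
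\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Hamilton's theorem that renormalization is a bijection from local interactions to noncommutative effective field theories, in families, at each finite loop level and to all orders. A single integer grading makes the renormalization group flow triangular. Renormalization inherits this property and may therefore be inverted by recursion. The asymptotic expansion of Feynman amplitudes, which the original proof imports from the work of Costello, is also proved here, by a change of variables and Taylor's formula.
\end{abstract}
\maketitle
\small
\tableofcontents
\normalsize

\section{Introduction}

In \cite{Ham}, Hamilton carried Costello's notion of an effective field theory \cite{Cos} over to interactions with cyclic symmetry, whose Feynman diagrams are ribbon graphs. His main theorem \cite[Theorem 4.35]{Ham} classifies these theories by local interactions. In this paper we give a shorter proof of that result, which appears below as Theorem \ref{thm_main}. We take definitions from \cite{Ham} and \cite{Cos}, but assume none of their results. Apart from textbook facts about surfaces and topological vector spaces, we quote only the existence of the heat kernel and of its classical parametrix.

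\subsection{Background}

\subsubsection{The original proof}

The argument of \cite{Ham} has three stages. The group law for the renormalization group flow is obtained from an equivalence between categories of graph contractions and graph insertions. Counterterms are then built by induction over a lexicographic order on four indices, using Costello's theorem on the asymptotics of Feynman amplitudes \cite[App.~1, Theorem 4.0.2]{Cos}. Finally, the bijection is established by a further induction on the loop number. This last stage requires the convergence of tree amplitudes, a classification of tree-level theories, a free and transitive action on the lifts of a theory to the next level, and the equivariance of renormalization for that action.

\subsubsection{Surfaces and weights}

We give a term with loop number $\ell$ and $l$ legs the \emph{weight} $3\ell+l-2$. Every connected graph with an edge is then heavier than each of its vertices. As a result, the induction that constructs the counterterms also shows that the renormalized interaction has the form
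\[ I^{\Ren}_w[L]=I_w+(\text{a function of $L$ and }I_1,\ldots,I_{w-1}). \]
Inverting such a map takes a few lines, and does so at all levels at once. None of the four ingredients of the last stage above is needed. Two observations that we do retain are Costello's \cite[\S 2.10--2.11]{Cos}: the first divergence that has not been subtracted is independent of $L$, and so is the first discrepancy between two theories.

For the group law, we show that the flow becomes linear after exponentiating in an algebra of disconnected surfaces. This adapts the familiar commutative argument of \cite[\S 2.3]{Cos}; compare also \cite{GetKap}. Algebras of disconnected surfaces were used in closed string field theory by Sen and Zwiebach \cite{SenZwi}.

\subsubsection{Asymptotics of Feynman amplitudes}

Costello's theorem holds the analytic difficulty of the subject. Its proof, which was worked out in detail and amended for curved manifolds by Albert \cite{Alb}, covers the space of heat times by regions defined by inequalities $t_i\leq t_j^R$. It then approximates the integrand inductively on each region, using Gaussian integrals and error estimates.

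Here we simply order the times and rescale along a spanning tree, after which the integrand is a Laurent monomial times a smooth function on a cube. The sectors go back to Hepp \cite{Hepp}. Their use to resolve products of heat kernels on a manifold is due to Dang and Zhang \cite{DanZha}, who treat scalar fields in zeta regularization, and theirs is the work closest to this step. Spanning tree coordinates also appear in \cite{Alb}, and Wang and Yan \cite{WanYan} prove a related smoothness result for holomorphic theories. In these coordinates the cutoff is a single inequality $u_1\cdots u_n\geq\eta$. The expansion in $\eta$ is an elementary instance of Melrose's pushforward theorem \cite{MelPush}, and we derive it directly from Taylor's formula.

\subsection{Layout of the paper}

Section \ref{sec_free} fixes the free theory. Section \ref{sec_flow} describes the flow by means of surfaces and proves its two basic properties. Section \ref{sec_theories} contains the expansion of the amplitudes, the construction of counterterms and the main theorem. An appendix puts the heat kernel expansion, for families, into the form that we use. Section \ref{sec_expansion} and the appendix take the place of Costello's theorem, and the remaining proofs take the place of those in \cite{Ham}.

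\subsection{Notation and conventions}

The field $\gf$ is $\R$ or $\mathbb{C}$. As in \cite{Ham}, families are parameterized by a simplex $X$, which may be a point, and $\A$ is either $C^\infty(X,\gf)$ or $\Omega^\bullet(X,\gf)$. Spaces of sections have the $C^\infty$-topology, spaces of linear maps have the strong topology, and $\cotimes$ is the completed projective tensor product. Permutations of tensors obey the Koszul sign rule. An estimate in a locally convex space is to hold in each continuous seminorm. Sums over surfaces or graphs run over isomorphism classes.

\section{Free theories} \label{sec_free}

This section recalls the setting of \cite[\S 2]{Ham} and states the one property of the heat kernel that we will need.

\subsection{Fields and propagators}

\begin{defi}
A \emph{family of free theories} over $\A$ is given by:
\begin{itemize}
\item a closed $d$-manifold $M$ and a $\mathbb{Z}$-graded $\gf$-vector bundle $E$, with sections $\E$;
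\item a homogeneous, fiberwise nondegenerate, density-valued pairing on $E$, which is graded symmetric if its degree is even and graded skew-symmetric otherwise;
\item an $\A$-linear differential operator $H$ of degree zero on $\E\cotimes\A$, self-adjoint for the integrated pairing, whose part $H_0$ of form degree zero on $X$ is a family of generalized Laplacians.
\end{itemize}
\end{defi}

A \emph{kernel} is a smooth map $t\mapsto G_t$ from $(0,\infty)$ to $\E\cotimes\E\cotimes\A$. Differential operators act on the first factor unless we say otherwise, and pairing with the second factor turns $G_t$ into an operator $G_t\star$ on $\E\cotimes\A$. The \emph{heat kernel} $K$ is determined by $(\partial_t+H)K=0$ and $K_t\star\alpha\to\alpha$ as $t\to 0$; see \cite[Ch.~2 and the appendix to Ch.~9]{BGV}.

A \emph{propagator} is a symmetric element of $\E\cotimes\E\cotimes\A$ of degree zero. We fix a family of free theories and any $\A$-linear differential operator $D$ for which every $DK_t$ is a propagator, and put
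\begin{equation} \label{eqn_propagator}
P(\varepsilon,L):=\int_\varepsilon^L DK_t\,\dd t, \qquad \varepsilon,L>0.
\end{equation}

\subsection{The heat kernel at short times}

By a \emph{chart} we mean an open set $U\subset M$, identified with an open subset of $\R^d$, together with a homogeneous frame for $E$ over $U$. Charts may be disconnected, so every finite subset of $M$ lies in one.

\begin{defi} \label{def_type}
A kernel $G$ has \emph{type} $m\in\mathbb{Z}$ if, for each chart $U$ and each $\phi\in C_c^\infty(U\times U)$, every component of $\phi(x,y)G_{s^2}(x,y)$ has the form
\[ s^{-m}\kappa\Bigl(s,x,\frac{y-x}{s}\Bigr). \]
Here $\kappa:[0,\infty)\times\R^d\times\R^d\to\A$ is smooth, and $\kappa(s,x,z)$ and all its derivatives decay faster than any power of $|z|$, uniformly in $x$ and in bounded $s$.
\end{defi}

By the chain rule, a derivative in $x$ or $y$ raises the type by one and a derivative in $t$ raises it by two. Multiplication by $t$ lowers it by two. A kernel of type $m$ also has every larger type.

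\begin{prop} \label{prop_heat}
The heat kernel has type $m$ for some $m$.
\end{prop}

For a single generalized Laplacian this is the usual short-time expansion, written in the variables of the heat calculus \cite[Ch.~7]{MelAPS}. The appendix gives a proof for families.

\subsection{Local distributions}

For a finite set $S$, let $\Dist(S)$ be the space of continuous linear maps $\E^{\cotimes S}\to\A$ of degree zero. We call its elements distributions. It is the degree zero part of the complete space $(\E^\dag)^{\cotimes S}\cotimes\A$, where $\E^\dag$ is the dual of $\E$; see \cite[Ch.~50]{Tre}. We may multiply distributions on disjoint sets, and we may insert a propagator into two arguments of a distribution. Both operations are continuous. The order in which they are performed is immaterial, because all the tensors involved have degree zero.

\begin{defi}
A distribution is \emph{local} if it is a finite sum of maps
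\[ \alpha_1\otimes\cdots\otimes\alpha_l\longmapsto\int_M D_1\alpha_1\cdots D_l\alpha_l\,\dd\varrho, \]
where the $D_i:\E\to C^\infty(M,\A)$ are differential operators and $\dd\varrho$ is a smooth $\A$-valued density. In particular, constants ($l=0$) are local.
\end{defi}

\section{The renormalization group flow} \label{sec_flow}

In this section we restate the definitions of \cite[\S 3]{Ham} in terms of surfaces. We then prove that the flow is triangular and satisfies the group law.

\subsection{Surfaces, interactions and graphs}

A \emph{surface} $\Sigma$ will be compact and oriented, with boundary on every component, and will carry a finite set $S(\Sigma)$ of disjoint boundary intervals called \emph{marks}. We write $\Aut(\Sigma)$ for the finite group of permutations of the marks and the components that are induced by orientation-preserving homeomorphisms. Let $\Dist_\Sigma$ be the space of $\Aut(\Sigma)$-coinvariants of $\Dist(S(\Sigma))$, and let $[\Sigma,\xi]$ be the class of a distribution $\xi$.

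A connected surface is classified by its genus $i$, the number $j$ of its unmarked boundary circles, and the partition of its $l$ marks into $k$ cyclically ordered sets. Its \emph{loop number} is
\[ \ell(\Sigma):=1-\chi(\Sigma)=2i+j+k-1\geq 0. \]
A surface is \emph{stable} if $2\ell+l\geq 3$ on every component.

\begin{defi}
The space of \emph{interactions} is
\[ \Int:=\prod_{\Sigma\text{ connected, stable}}\Dist_\Sigma. \]
An interaction is \emph{local} if each of its components has a local representative, and these interactions form the subspace $\LocInt$. We denote by $F_p$ the subspace, of either space, on which the components with $\ell<p$ vanish, and set $F_\infty:=0$.
\end{defi}

In \cite{Ham}, the class $[\Sigma,\xi]$ is written as $\gamma^i\nu^j$ times a product of $k$ cyclic words. As there, $I_{ijkl}$ denotes the part of an interaction $I$ that belongs to the finitely many surfaces with invariants $i,j,k,l$.

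\begin{defi}
A \emph{stable ribbon graph} $\Gamma$ is a stable surface $\Sigma$ together with a set $\pi$ of disjoint unordered pairs of marks. The components of $\Sigma$ are its \emph{vertices}, the pairs are its \emph{edges} and the remaining marks are its \emph{legs}. The group $\Aut(\Gamma)$ is the stabilizer of $\pi$ in $\Aut(\Sigma)$. Attaching a band along each edge, compatibly with the orientation, gives a surface $\Sigma_\Gamma$ marked by the legs.
\end{defi}

These are the graphs of \cite[\S 3.1.3]{Ham}, where a vertex is recorded by the invariants of its surface. Attaching a band either merges two boundary circles or splits one, and the rules given there for contracting an edge list the effect on those invariants. Thus $\Sigma_\Gamma$ is the graph with all its edges contracted.

Given a distribution $\xi_v\in\Dist(S(v))$ at each vertex $v$ and a propagator $P$, the \emph{Feynman amplitude} $F_\Gamma(\xi,P)\in\Dist(S(\Sigma_\Gamma))$ is formed by multiplying the $\xi_v$ and inserting $P$ along every edge. For an interaction $I$, let $I(v)$ be the sum over $\Aut(v)$ of the translates of a representative of its component in $\Dist_v$. It is local if $I$ is, and
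\begin{equation} \label{eqn_corollas}
I=\sum_{v\text{ connected, stable}}\frac{[v,I(v)]}{|\Aut(v)|}.
\end{equation}
We write $F_\Gamma(I,P)$ for the amplitude with $\xi_v=I(v)$.

\begin{defi}
The \emph{renormalization group flow} is
\begin{equation} \label{eqn_flow}
W(I,P):=\sum_{\Gamma\text{ connected}}\frac{[\Sigma_\Gamma,F_\Gamma(I,P)]}{|\Aut(\Gamma)|}.
\end{equation}
\end{defi}

\subsection{The weight grading}

The \emph{weight} of a connected stable surface with $l$ marks is
\[ \wt(\Sigma):=3\ell(\Sigma)+l-2\geq 1. \]
There are finitely many such surfaces of each weight. We write $I_w$ for the part of $I$ of weight $w$ and $I_{<w}$ for the part of smaller weight.

\begin{lemma} \label{lem_triangular}
The sum \eqref{eqn_flow} is finite in each weight and defines an interaction. We have
\begin{equation} \label{eqn_triangular}
W(I,P)_w=I_w+Q_w(I,P),
\end{equation}
where $Q_w(I,P)$, the contribution of the graphs that have an edge, depends only on $I_{<w}$ and is continuous in it. Moreover, $W(-,P)$ is well-defined modulo $F_{p+1}$ for each $p$.
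\end{lemma}

\begin{proof}
A band lowers $\chi$ by one and uses up two marks. Hence for a connected graph $\Gamma$, the value of $l-2\chi=2\ell+l-2$ on $\Sigma_\Gamma$ is the sum of its values on the vertices, and so $\Sigma_\Gamma$ is stable. The same count gives the first of the identities
\[ \ell(\Sigma_\Gamma)=\mathbf{b}_1(\Gamma)+\sum_v\ell(v), \qquad \wt(\Sigma_\Gamma)=\mathbf{b}_1(\Gamma)+\sum_v\wt(v), \]
where $\mathbf{b}_1$ is the first Betti number. The second follows because $\wt=\ell+(2\ell+l-2)$.

By the second identity there are finitely many graphs of each weight. A graph with an edge has at least two vertices or has $\mathbf{b}_1\geq 1$, so it is heavier than each of its vertices. The graphs with no edges contribute $I$, by \eqref{eqn_corollas}. The last assertion holds because $\ell(\Sigma_\Gamma)\geq\ell(v)$ for all $v$.
\end{proof}

\subsection{The group law}

\begin{lemma} \label{lem_group}
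For every interaction $I$ and all propagators $P_1$ and $P_2$,
\[ W(W(I,P_1),P_2)=W(I,P_1+P_2). \]
\end{lemma}

\begin{proof}
The product of the spaces $\Dist_\Sigma$ over all stable surfaces, including the disconnected ones and the empty one, is a commutative algebra under disjoint union. Define an operator $\partial_P$ on it by summing, over all unordered pairs of marks, the result of attaching a band to the surface and inserting $P$ into the distribution. These operators are linear in $P$ and commute with one another. The operator $e^{\partial_P}$ sums over all sets $\pi$ of disjoint pairs. By Lemma \ref{lem_triangular}, each $\Dist_\Sigma$ receives only finitely many terms.

If $Y_1,Y_2,\ldots$ are nonisomorphic connected surfaces or graphs, then the union of $n_r$ copies of each $Y_r$ has $\prod_r n_r!\,|\Aut(Y_r)|^{n_r}$ automorphisms. Exponentiating \eqref{eqn_corollas} and \eqref{eqn_flow} therefore just removes the requirement of connectedness:
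\[ \exp I=\sum_\Sigma\frac{[\Sigma,\prod_v I(v)]}{|\Aut(\Sigma)|}, \qquad \exp W(I,P)=\sum_\Gamma\frac{[\Sigma_\Gamma,F_\Gamma(I,P)]}{|\Aut(\Gamma)|}. \]
A graph $\Gamma=(\Sigma,\pi)$ is produced by exactly the $|\Aut(\Sigma)|/|\Aut(\Gamma)|$ sets of pairs in the orbit of $\pi$. Hence
\[ \exp W(I,P)=e^{\partial_P}\exp I. \]
The lemma follows, since $e^{\partial_{P_2}}e^{\partial_{P_1}}=e^{\partial_{P_1+P_2}}$ and $\exp$ is injective.
\end{proof}

\section{Noncommutative effective field theories} \label{sec_theories}

In this section we define the theories, expand the amplitudes in the cutoff and prove the main theorem. We fix $p\in\{0,1,\ldots,\infty\}$ and work modulo $F_{p+1}$; that is, we discard all components of loop number greater than $p$.

\subsection{Asymptotic locality}

Let $\Psi$ be a smooth function on $(0,\infty)$ whose values are distributions or interactions. It is \emph{asymptotically local} if there are local elements $\Phi_r$, functions $f_r\in C^\infty(0,\infty)$ and a monotone sequence of integers $d_R\to\infty$ with
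\[ \lim_{L\to 0}L^{-d_R}\Bigl(\Psi(L)-\sum_{r=1}^R f_r(L)\Phi_r\Bigr)=0 \quad\text{for all }R. \]

\begin{defi}
A \emph{level $p$ noncommutative effective field theory} is a smooth map $L\mapsto J[L]$ from $(0,\infty)$ to $\Int/F_{p+1}$ such that each $J_{ijkl}$ is asymptotically local and
\begin{equation} \label{eqn_RGE}
J[L']=W(J[L],P(L,L')) \quad\text{for all }L,L'>0.
\end{equation}
These form the set $\Thy_p$. When $p=\infty$ we omit the level and write $\Thy$.
\end{defi}

The functions that we construct will have a more specific form. We call $\Psi$ \emph{tame} if, for every $N$, it agrees up to $O(L^N)$ as $L\to 0$ with a finite sum of terms $L^{a/2}(\log L)^b\Phi$, where $a$ and $b\geq 0$ are integers and $\Phi$ is local. Tame functions form a vector space. Listing the terms in order of increasing $a$ shows that they are asymptotically local.

\begin{lemma} \label{lem_local}
If the difference of two asymptotically local functions is constant, then it is local.
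\end{lemma}

\begin{proof}
Truncate each expansion at an index where $d_R\geq 0$. The constant is then a limit of elements in the span of finitely many local $\Phi_r$, and a finite-dimensional subspace is closed.
\end{proof}

\subsection{Asymptotic expansions} \label{sec_expansion}

We begin with an exercise in calculus. For a point $u$ of a cube $[0,1]^n$, write $[u]:=u_1\cdots u_n$ and $\dd^\times u:=\dd u/[u]$.

\begin{lemma} \label{lem_cutoff}
Let $m,N\geq 0$ be integers and let $h$ be a smooth map from $[0,1]^n$ to a complete locally convex space. Then as $\eta\to 0$,
\[ \int_{[u]\geq\eta}[u]^{-m}h(u)\,\dd^\times u=\sum_{a,b}\eta^a(\log\eta)^b\mu_{ab}(h)+O(\eta^N). \]
The sum is over finitely many integers $a$ and $b\geq 0$. The operators $\mu_{ab}$ depend only on $n$, $m$ and $N$, and each $\mu_{ab}(h)$ is a finite sum of integrals of derivatives of $h$ against finite signed measures on the cube.
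\end{lemma}

\begin{proof}
Apply Taylor's formula with integral remainder in each variable. This writes $[u]^{-m}h(u)$ as a finite sum of terms
\[ (u')^{\mathbf{a}}\,[u'']^{N+1}\,\tilde h(u''), \]
where $u=(u',u'')$ is a splitting of the variables, the exponents are integers $a_i\leq N$, and $\tilde h$ is a bounded function obtained by averaging a derivative of $h$. For $0<z\leq 1$ put
\[ q(z):=\int_{[u']\geq z}(u')^{\mathbf{a}}\,\dd^\times u'. \]
This is a linear combination of functions $z^a(\log z)^b$ with $a\leq N$. Indeed, $q=1$ when there are no variables, and one more variable, with exponent $a_i$, replaces $q(z)$ by
\[ \int_z^1 r^{a_i}q(z/r)\,\frac{\dd r}{r}=z^{a_i}\int_z^1 r^{-a_i}q(r)\,\frac{\dd r}{r}. \]
Use the same linear combination to define $q(z)$ for $z>1$, where it satisfies $|q(z)|\leq Cz^{N+1/2}$.

The term under consideration contributes
\[ \int_{[u'']\geq\eta}q\bigl(\eta/[u'']\bigr)\,[u'']^{N+1}\,\tilde h(u'')\,\dd^\times u''. \]
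Taken over the whole cube, this integral converges because $a\leq N$, and it is a finite sum of the stated form. On the added region $[u'']<\eta$ the integrand is $O(\eta^{N+1/2}[u'']^{1/2})$, and $[u'']^{1/2}$ is integrable against $\dd^\times u''$.
\end{proof}

\begin{theorem} \label{thm_expansion}
Let $\Gamma$ be a connected stable ribbon graph with a local distribution $\xi_v$ at each vertex. For every $N$ there are finitely many tame functions $\Psi_{ab}$ such that, for each $L>0$,
\[ F_\Gamma(\xi,P(\varepsilon,L))=\sum_{a,b}\varepsilon^{a/2}(\log\varepsilon)^b\,\Psi_{ab}(L)+O(\varepsilon^N) \quad\text{as }\varepsilon\to 0. \]
\end{theorem}

\begin{proof}
We may assume that $\Gamma$ has $n\geq 1$ edges. Let $V$ be its set of vertices and let $e^-$ and $e^+$ be the ends of an edge $e$. The amplitude is an integral over positions $\mathbf{x}\in M^V$ and times $\mathbf{t}\in[\varepsilon,L]^n$. Take a partition of unity on $M^V$ subordinate to the sets $U^V$, where $U$ is a chart, and divide the times according to their order. By Proposition \ref{prop_heat} the amplitude becomes a finite sum of distributions, each of which, once the edges are suitably numbered, sends $\alpha$ to
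\begin{equation} \label{eqn_sector}
\int_{\varepsilon\leq t_1\leq\cdots\leq t_n\leq L}\int_{U^V}c(\mathbf{x})\,\bar\alpha(\mathbf{x})\prod_{e=1}^n s_e^{-m_e}\kappa_e(s_e,x_{e^-},z_e)\,\dd\mathbf{x}\,\dd\mathbf{t},
\end{equation}
where
\[ s_e:=\sqrt{t_e}, \qquad z_e:=(x_{e^+}-x_{e^-})/s_e. \]
Here $c\in C_c^\infty(U^V,\A)$ collects the coefficients and signs, and the $\kappa_e$ come from derivatives of $K$ and are as in Definition \ref{def_type}. The function $\bar\alpha$ is a derivative of a component of $\alpha\in\E^{\cotimes l}=\Gamma(M^l,E^{\boxtimes l})$, with each argument placed at the vertex that carries the corresponding leg. We extend $c\bar\alpha$ by zero to $(\R^d)^V$.

\emph{The times.} Put $\lambda:=\sqrt{L}$ and $s_e=\lambda u_eu_{e+1}\cdots u_n$. The domain becomes the set of $u\in[0,1]^n$ with $[u]\geq\eta:=\sqrt{\varepsilon}/\lambda$, and $\dd\mathbf{t}=2^n\prod_e s_e^2\,\dd^\times u$.

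\emph{The positions.} Go through the edges in increasing order, keeping an edge unless its ends coincide or are joined by edges already kept. This yields a spanning tree $T$. Take as coordinates the position $x$ of one vertex and the vectors $\mathbf{z}=(z_f)_{f\in T}$. The Jacobian is $\prod_{f\in T}s_f^d$. The ends of an edge $e\notin T$ are joined by a path of edges $f<e$ in $T$, so summing along paths in $T$ gives
\begin{equation} \label{eqn_tree}
x_v=x+\lambda\sum_f\pm u_f\cdots u_n\,z_f, \qquad z_e=\sum_{f<e}\pm u_f\cdots u_{e-1}\,z_f \quad (e\notin T).
\end{equation}
The point is that these are polynomials in $\lambda$, $u$, $x$ and $\mathbf{z}$.

All the powers of the $s_e$ combine to give $(\lambda[u])^{-m}$, for some $m\geq 0$, times a monomial $\omega(\lambda,u)$. Hence \eqref{eqn_sector} is the value on $\alpha$ of
\begin{equation} \label{eqn_cube}
\lambda^{-m}\int_{[u]\geq\eta}[u]^{-m}h(\lambda,u)\,\dd^\times u,
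\end{equation}
where
\[ h(\lambda,u)[\alpha]:=2^n\omega(\lambda,u)\iint c(\mathbf{x})\,\bar\alpha(\mathbf{x})\prod_{e=1}^n\kappa_e(s_e,x_{e^-},z_e)\,\dd x\,\dd\mathbf{z}. \]

In the last integral $x$ stays in a compact set. The factors $\kappa_f$ with $f\in T$ decay rapidly in $\mathbf{z}$ and the other factors are bounded, and the same holds for their derivatives. By \eqref{eqn_tree}, differentiating in $\lambda$ or $u$ costs only a polynomial in $\mathbf{z}$ and one more derivative of $\alpha$. So $h$ is a smooth distribution-valued function on $[0,\infty)\times[0,1]^n$. At $\lambda=0$ every $x_v$ equals $x$, and integrating out $\mathbf{z}$ gives a finite sum
\begin{equation} \label{eqn_Taylor}
\partial_\lambda^r h(0,u)[\alpha]=\sum_\beta\int_U c_{r\beta}(u,x)\,(\partial^\beta\alpha)(x,\ldots,x)\,\dd x.
\end{equation}
Here the $\partial^\beta\alpha$ are derivatives of the given component of $\alpha$, and the $c_{r\beta}$ are smooth with compact support in $[0,1]^n\times U$.

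Now apply Lemma \ref{lem_cutoff} to \eqref{eqn_cube}, with $2N$ in place of $N$. Each coefficient $\mu_{ab}(h(\lambda,-))$ is smooth in $\lambda\geq 0$. Its derivatives at $\lambda=0$ are given by \eqref{eqn_Taylor} with $c_{r\beta}(u,x)$ replaced by $\mu_{ab}(c_{r\beta}(-,x))$, so they are local. By Taylor's formula in $\lambda$, the coefficient is a tame function of $L$. Substituting $\eta=\sqrt{\varepsilon}/\lambda$ only multiplies these coefficients by powers of $\lambda$ and $\log\lambda$, which preserves tameness.
\end{proof}

\subsection{Renormalization and counterterms}

We fix a \emph{renormalization scheme}. This is a complement $C^\infty_{<0}(0,1)$, in the real vector space $C^\infty(0,1)$, to the subspace of functions that converge as $\varepsilon\to 0$. A finite sum $\sum_r g_r(\varepsilon)\Phi_r$ with all $g_r\in C^\infty_{<0}(0,1)$ is called \emph{purely singular}. Applying continuous real linear functionals shows that
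\begin{equation} \label{eqn_singular}
\text{a purely singular sum that converges as $\varepsilon\to 0$ is zero.}
\end{equation}

\begin{theorem} \label{thm_counterterms}
Let $I$ be a local interaction. There is a unique family of interactions $I^{\CT}(\varepsilon)$, given in each weight by a purely singular sum of local interactions, such that
\[ I^{\Ren}[L]:=\lim_{\varepsilon\to 0}W\bigl(I-I^{\CT}(\varepsilon),P(\varepsilon,L)\bigr) \]
exists for all $L>0$. The limit belongs to $\Thy_p$ and has the form
\begin{equation} \label{eqn_renormalized}
I^{\Ren}_w[L]=I_w+R_w(I_{<w})[L],
\end{equation}
where $R_w(I_{<w})$ is a tame function that depends only on $I_{<w}$.
\end{theorem}

\begin{proof}
Call a smooth function of $\varepsilon$ \emph{moderate} if it is $O(\varepsilon^{-C})$ near zero for some $C$. We use induction on $w$. Suppose that the counterterms of weight less than $w$ have been found, that they are uniquely determined by $I_{<w}$ and have moderate coefficients, and that
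\[ J^\varepsilon[L]:=W\bigl(I-I^{\CT}_{<w}(\varepsilon),P(\varepsilon,L)\bigr) \]
converges in weights less than $w$.

By Lemma \ref{lem_triangular}, the difference $J^\varepsilon_w[L]-I_w$ depends only on $I_{<w}$. It is a finite combination, with moderate coefficients, of classes of amplitudes with local vertices. Apply Theorem \ref{thm_expansion} with $N$ so large that the errors, multiplied by these coefficients, tend to zero. Then split each of the resulting moderate functions of $\varepsilon$ into a convergent function and an element of $C^\infty_{<0}(0,1)$; the latter is again moderate. We obtain
\begin{equation} \label{eqn_split}
J^\varepsilon_w[L]-I_w=\Psi_0(L)+\sum_{r=1}^R g_r(\varepsilon)\Psi_r(L)+o(1),
\end{equation}
where the $\Psi_r$ are tame and the $g_r\in C^\infty_{<0}(0,1)$ are moderate. We may take the $g_r$ to be linearly independent.

By Lemma \ref{lem_group} and \eqref{eqn_triangular},
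\[ J^\varepsilon_w[L']-J^\varepsilon_w[L]=Q_w\bigl(J^\varepsilon[L],P(L,L')\bigr). \]
The right-hand side involves only weights less than $w$, so it converges. By \eqref{eqn_singular} the functions $\Psi_1,\ldots,\Psi_R$ are therefore constant, and by Lemma \ref{lem_local} they are local.

Again by \eqref{eqn_triangular}, a counterterm of weight $w$ leaves the lower weights alone and is simply subtracted from $J^\varepsilon_w[L]$. Thus $I^{\CT}_w:=\sum_{r\geq 1}g_r\Psi_r$ makes weight $w$ converge, and by \eqref{eqn_singular} no other purely singular sum does. The limit is $I_w+\Psi_0(L)$. Both $I^{\CT}_w$ and $\Psi_0$ are determined by the left-hand side of \eqref{eqn_split}, and hence by $I_{<w}$. This completes the induction and proves \eqref{eqn_renormalized}.

In particular, $I^{\Ren}$ is smooth and its components are asymptotically local. Equation \eqref{eqn_RGE} holds before taking the limit by Lemma \ref{lem_group}, and persists because the flow is continuous.
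\end{proof}

By uniqueness, reducing the counterterms of an interaction modulo $F_{p+1}$ gives the counterterms of its reduction. The map $I\mapsto I^{\Ren}$ at a finite level is therefore the one induced by the map at level $\infty$, which is how it is defined in \cite{Ham}.

\subsection{The main theorem}

It remains only to invert \eqref{eqn_renormalized}.

\begin{theorem}[{\cite[Theorem 4.35]{Ham}}] \label{thm_main}
For any family of free theories over $\A$, any propagators of the form \eqref{eqn_propagator} and any renormalization scheme, the map $I\mapsto I^{\Ren}$ gives bijections
\begin{enumerate}
\item $\LocInt/F_{p+1}\longrightarrow\Thy_p$, for every integer $p\geq 0$;
\item $\LocInt\longrightarrow\Thy$.
\end{enumerate}
\end{theorem}

\begin{proof}
The second statement is the case $p=\infty$ of the first, and we treat all $p$ together. Let $J\in\Thy_p$. By \eqref{eqn_renormalized}, a local interaction $I$ satisfies $I^{\Ren}=J$ if and only if
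\begin{equation} \label{eqn_inverse}
I_w=J_w[L]-R_w(I_{<w})[L] \quad\text{for all }w\geq 1\text{ and }L>0.
\end{equation}
This recursion has at most one solution. To see that it has one, suppose that a local $I_{<w}$ solves it in weights less than $w$, and put $J':=(I_{<w})^{\Ren}$. Then $J'_{<w}=J_{<w}$ and $J'_w=R_w(I_{<w})$. By \eqref{eqn_RGE} and Lemma \ref{lem_triangular},
\[ J_w[L']-J_w[L]=Q_w\bigl(J_{<w}[L],P(L,L')\bigr)=J'_w[L']-J'_w[L]. \]
Hence $J_w-J'_w$, which is the right-hand side of \eqref{eqn_inverse}, does not depend on $L$. It is local by Lemma \ref{lem_local}, applied to each $(i,j,k,l)$ of weight $w$, and we take it as $I_w$.
\end{proof}

\begin{rem}
Since every theory is of the form $I^{\Ren}$, every theory is tame in each weight. The functions $f_r$ in the definition of asymptotic locality may therefore always be chosen among the functions $L^{a/2}(\log L)^b$.
\end{rem}

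\appendix
\section{The heat kernel of a family}

Here we deduce Proposition \ref{prop_heat} from the classical parametrix, which we quote in the following form from \cite[\S 2.5 and \S 2.7]{BGV}. Let $\rho$ be the Riemannian distance determined by the family $H_0$. There is a kernel $\Phi$, smooth up to $t=0$ and supported in a compact neighborhood of the diagonal on which $\rho^2$ is smooth, such that
\[ G_t:=t^{-d/2}e^{-\rho^2/4t}\,\Phi_t \]
has the following two properties:
\begin{itemize}
\item $G_t\star\alpha\to\alpha$ as $t\to 0$, for all $\alpha\in\E\cotimes\A$;
\item $(\partial_t+H_0)G$ is \emph{flat}, meaning that all its derivatives vanish to infinite order at $t=0$.
\end{itemize}
The kernel $\Phi$ is the formal power series solution constructed there, cut off near the diagonal and summed by Borel's lemma.

\begin{proof}[Proof of Proposition \ref{prop_heat}]
The function $\rho^2$ vanishes to second order on the diagonal. So in a chart, on the support of $\phi\Phi$, the function $\rho(x,x+sz)^2/s^2$ is smooth up to $s=0$ and its derivatives grow polynomially in $z$. It is also bounded below by a positive multiple of $|z|^2$. Hence $G$ has type $d$.

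To allow for the nilpotent part $H-H_0$, define differential operators by
\[ B_0:=1, \qquad (j+1)B_{j+1}:=B_jH_0-HB_j=[B_j,H_0]-(H-H_0)B_j. \]
A commutator with $H_0$ raises the order by at most one, since $H_0$ has scalar principal symbol. The factor $H-H_0$ occurs at most $\dim X$ times in a nonzero term. So $B_j$ has order at most $j+C$, for an integer $C\geq 0$ independent of $j$. It follows that
\[ G^n:=\sum_{j=0}^n t^jB_jG \]
has type $m:=d+C$ for every $n$. The recursion also gives
\[ Y^n:=(\partial_t+H)G^n=-(n+1)t^nB_{n+1}G+(\text{a flat kernel}), \]
and the first term on the right has type $m+1-n$. Thus any given derivative of $Y^n$ vanishes at $t=0$ to any given order, once $n$ is large.

Since $G^n_t\star\alpha\to\alpha$, Duhamel's formula gives
\[ Z^n_t:=G^n_t-K_t=\int_0^t e^{-(t-\tau)H}\,Y^n_\tau\,\dd\tau. \]
The operators $e^{-tH}=K_t\star$, for $0<t\leq 1$, are equicontinuous by the Banach--Steinhaus theorem. Fix $r$. For large $n$, all derivatives of $Z^n$ of order at most $r$ are then $O(t^r)$. For derivatives along $M\times M\times X$ this follows from the integral, and for derivatives in $t$ it then follows from $\partial_tZ^n=Y^n-HZ^n$.

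The function $\kappa$ that Definition \ref{def_type} attaches to $K$ differs from the one attached to $G^n$ by a component of $s^m(\phi Z^n_{s^2})(x,x+sz)$. For bounded $s$, the derivatives of this difference of order at most $r$ are $O(s^{2r}(1+|z|)^r)$. This is $O((1+|z|)^{-r})$, because $s(1+|z|)$ is bounded on its support. As $r$ is arbitrary, $\kappa$ satisfies all the required bounds for $s>0$. In particular all its derivatives are bounded, so it extends smoothly to $s=0$.
\end{proof}

\end{document}
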